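# Suffix Arrays in Grammar-Compressed Space Using Function Inversion

Claude

*Autonomous unpublished manuscript*

## Abstract

The suffix array of a text lists its suffixes in lexicographic order, and it underlies much of text indexing. Highly repetitive texts are commonly stored as grammars. If a grammar of size $g$ generates a text of length $n$, then $O(g)$ words suffice to read any letter in logarithmic time. No such bound has been known for the suffix array. The best known space bound, due to Kempa and Kociumaka (2023), can be a factor $\Theta(\log n)$ larger, because their index keeps a separate range searching structure for every length scale.

We close this gap with function inversion (Fiat and Naor 2000). We follow the idea of McCauley (2024) that stored lists can be replaced by inverting the function that generates them.

First, we give a black-box method that adds suffix array queries to a compressed text without storing the points on which the range searches are performed. Then we apply it to grammars. Every run-length grammar of size $g$ can be turned, in $O(g\operatorname{polylog} n)$ time, into a data structure of $O(g)$ words that answers suffix array and inverse suffix array queries in $\operatorname{polylog} n$ time. The method also gives a suffix array in space linear in the LZ77 parse, with query time $O(n^\varepsilon)$.

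## 1 Introduction

Let $T$ be a text of length $n$. A *suffix array query* $\mathrm{SA}[k]$ asks where the suffix of lexicographic rank $k$ starts. An *inverse suffix array query* $\mathrm{ISA}[j]$ asks for the rank of the suffix starting at $j$. Together with substring comparisons, these queries suffice to count and locate patterns and to navigate the suffix tree.

Genome collections and version histories are often too large to index in $\Theta(n)$ words. They are also very repetitive. The goal is therefore an index that is no larger than the compressed text.

**Measures of Compressed Size.** A *run-length grammar* builds the text from letters by concatenation and repetition; we write $g$ for its number of rules. Ordinary straight-line programs are a special case. A *macro scheme* cuts the text into $b$ phrases, each of them a letter or a copy of another fragment. The best-known example is the LZ77 parse, which has $z$ phrases.

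Two further measures appear in earlier work. One is the number $r$ of runs in the Burrows–Wheeler transform. The other is the substring complexity $\delta=\max_k d_k/k$, where $d_k$ counts the distinct substrings of length $k$. See Navarro's survey [21].

**Best Known Bounds.** Gagie, Navarro, and Prezza [10] answer suffix array queries in $O(r\log(n/r))$ words. Kempa and Kociumaka [17] asked how much space these queries require. For alphabet $\Sigma$, they reduced the space to $O(S_\delta)$ words, where
$$S_\delta=\delta\log\frac{n\log|\Sigma|}{\delta\log n}.$$
This is optimal for the worst text with given $n$, $|\Sigma|$, and $\delta$.

It need not be optimal for the text at hand. Every text has a run-length grammar of size $O(S_\delta)$ (see [17]), and some texts have one that is smaller by a factor $\Theta(\log n)$. Random access and substring comparisons fit in $O(g)$ words for *every* grammar [5, 11, 22]. To our knowledge, suffix array queries were not known to fit in this space.

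**Function Inversion.** Hellman [13] and Fiat and Naor [8] showed how to find preimages of a function while storing much less than its inverse table. McCauley [20] used this for nearest neighbor search. His data structure keeps only the heavily populated part of a search tree. It discards the lists of points and recovers them on demand, by inverting the maps that send a point to its lists.

Saving a factor $\sigma$ in space this way costs a factor $\sigma^{O(1)}$ in time. This suits our problem, where the excess space is logarithmic. The difficulty is to find a function to invert. The points stored by known indexes are defined through a hierarchy of parses of the text, and that hierarchy is itself too large to keep.

### 1.1 Results

We address two questions.

1. Is there a black-box way to add suffix array queries to a compressed text without paying for every length scale?
2. Can suffix array queries be answered in polylogarithmic time, in space linear in an arbitrary grammar?

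The answer to both is yes.

The black-box method needs two things, both defined formally in Section 2. The *basic queries* read a letter, test two fragments for equality, and find the largest suffix that starts in an interval. An *$L$-cover* is a list of weighted intervals that describes the multiset of length-$L$ substrings.

**Theorem 1.** *Let $2\le\tau\le n$ be an integer. Suppose a representation of $T$ answers basic queries in time $t$. Suppose also that for each $L\in\{\tau,\tau^2,\ldots,\tau^{\lceil\log_\tau n\rceil}\}$ it can produce any requested member of a fixed $L$-cover of size at most $m$ in time $t$. Then $O(m)$ additional words suffice to answer SA and ISA queries in $t(\tau\log n)^{O(1)}$ time. The additional data can be built in $mt(\tau\log n)^{O(1)}$ time with high probability.*

Our main result applies this method to grammars.

**Theorem 2.** *For every run-length grammar of size $g$ that generates $T$, there is a data structure of $O(g)$ words that answers SA and ISA queries in $\log^{O(1)}n$ worst-case time. It can be built from the grammar in $g\log^{O(1)}n$ time with high probability.*

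Two new ingredients make inversion possible. The first is a rule for selecting positions consistently at any length scale, which can be evaluated from basic queries alone (Section 3.2). The second is that two integers per grammar rule suffice to find the largest suffix starting in an interval (Section 4.1).

The method also applies to stronger compressors, with a larger query time.

**Theorem 3.** *If $T$ has a macro scheme with $b$ phrases, then for every integer $2\le\tau\le n$ there is a data structure of $O(b\log_\tau n)$ words that answers SA and ISA queries in $(\tau\log n)^{O(1)}$ time. In particular, for every constant $\varepsilon>0$, these queries can be answered in $O(n^\varepsilon)$ time using $O(z)$ words.*

### 1.2 Comparing Results

| Data structure | Space in words | SA and ISA time |
|---|---|---|
| Gagie, Navarro, Prezza [10] | $O(r\log(n/r))$ | $O(\log(n/r))$ |
| Kempa, Kociumaka [17] | $O(S_\delta)$ | $O(\log^{4+\varepsilon}n)$ |
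| Theorem 2 | $O(g)$, for any grammar | $\log^{O(1)}n$ |
| Theorem 3 | $O(z)$ | $O(n^\varepsilon)$ |

Applied to the grammar constructed in [17], Theorem 2 recovers the space bound $O(S_\delta)$. An asymptotically smaller grammar gives an asymptotically smaller index. For example, the text $1^k2^k\cdots k^k$ has $g=O(k)$ and $S_\delta=\Theta(k\log n)$.

The space in Theorem 2 is optimal in the worst case whenever $g=n^{\Omega(1)}$. To see this, take any permutation of $k$ letters and append a run of a new letter. These texts have grammars of size $O(k)$ and $k!$ different suffix arrays.

Our improvement is in space only. The exponent of $\log n$ in Theorem 2 is much larger than in [17], and we have not optimized it. We also do not obtain polylogarithmic time in $O(z)$ words. That remains open even for reading a single letter [6].

### 1.3 Related Work

**Compressed Suffix Arrays.** Our query algorithm has the outline developed by Kempa and Kociumaka [16, 17]. It determines longer and longer prefixes of the wanted suffix. It uses weighted range selection for nonperiodic prefixes and modular counting for periodic ones. Their structures store points derived from string synchronizing sets, whereas we compute each point when it is needed.

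Our rule for selecting positions starts from lexicographic minimizers [23]. It thins them by passing to the first differing bit, as in the deterministic coin tossing of Cole and Vishkin [7].

**Function Inversion.** Aronov, Cardinal, Dallant, and Iacono [1] showed how to answer range queries on the image of a function by inverting maps to dyadic boxes. Section 3.1 adapts their argument to string keys and to polylogarithmic savings. In text indexing, function inversion has also been used for gapped patterns [4] and for patterns with mismatches [3, 19].

## 2 Preliminaries

**Definitions.** We use a word RAM with $\Theta(\log n)$-bit words, and $\tilde O$ hides factors $\log^{O(1)}n$. Space bounds count the words kept between queries. *With high probability* means with probability at least $1-n^{-C}$, for any chosen constant $C$. Randomness is used only in preprocessing. If preprocessing succeeds, every query is answered correctly within the stated time.

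The text $T[0..n)$ has letters in $\{1,\ldots,n^{O(1)}\}$, and we pad it by setting $T[j]=0$ for $j\ge n$. A *window* is a fragment $T[j..j+\ell)$, which may extend into the padding. We write $T[j..]$ for the suffix at $j$. A proper prefix of a string is smaller than the string, so padding does not change the order of suffixes. Ranks start at $0$.

**Grammars and Macro Schemes.** A run-length grammar has one rule for each nonterminal $A$. The rule has the form $A\to a$ for a letter $a$, or $A\to BC$, or $A\to B^k$ with $k\ge2$. The rules are acyclic, and every nonterminal is used. We write $\exp(A)$ for the string generated by $A$, and $|A|$ for its length.

A macro scheme partitions $T$ into phrases. Each phrase is a single explicit letter, or it points to another occurrence of itself, called its *source*. Following sources from any position must eventually reach an explicit letter. The LZ77 parse gives a macro scheme with at most $2z$ phrases.

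**Basic Queries and Covers.** There are three *basic queries*, all on the unpadded text.

- $\mathrm{Access}(j)$ returns $T[j]$.
- $\mathrm{Equal}(i,j,\ell)$ tests whether $T[i..i+\ell)=T[j..j+\ell)$.
- $\mathrm{MaxSuffix}(I)$ returns the position $j$ in the interval $I$ that maximizes $T[j..]$.

By binary search, $\tilde O(1)$ basic queries find the longest common prefix or suffix of two windows. We can therefore compare windows, and also their reversals. Truncation preserves order, so $\tilde O(1)$ basic queries also find the largest window of a given length that starts in a given interval, together with its leftmost start there.

**Definition 1.** An *$L$-cover of size $m$* is a list of $m\le n^{O(1)}$ intervals $I\subseteq[0,n)$. Each has at most $L$ positions and an integer weight $0\le w(I)\le n$. For every string $Y$ of length $L$ we require
$$\big|\{j\in[0,n):T[j..j+L)=Y\}\big|=\sum_I w(I)\,\big|\{j\in I:T[j..j+L)=Y\}\big|.$$

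**Periods.** We use four standard facts. The first three follow from the theorem of Fine and Wilf [9]: a string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

- **(P1)** If a string has shortest period $p\le d$, then each of its fragments of length at least $2d$ has shortest period $p$.
- **(P2)** If fragments with shortest periods $p$ and $p'$ overlap in at least $p+p'$ positions, then $p=p'$ and their union has period $p$.
- **(P3)** Let $Y$ have length $2d$ and shortest period $p$. Among the occurrences of $Y$ that start in an interval of $d$ positions, consecutive ones are exactly $p$ apart.
- **(P4)** For any strings $P$ and $Z$, the sequence $Z,PZ,P^2Z,\ldots$ is monotone.

If a string has shortest period $p$, then the $p$ rotations of its first $p$ letters are distinct. We call the largest of them its *root*.

**Fingerprints.** Let $\Phi(x)=\sum_{y<x}T[y]\xi^y$ modulo a sufficiently large prime of $O(\log n)$ bits, where $\xi\neq0$ is random [15]. The *fingerprint* of $T[j..j+\ell)$ is $\xi^{-j}(\Phi(j+\ell)-\Phi(j))$. By a union bound, with high probability no two different substrings of equal length have the same fingerprint. Thus Equal reduces to evaluating $\Phi$.

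## 3 Function Inversion for Suffix Arrays

In this section we prove Theorem 1.

### 3.1 Function Inversion

We use the theorem of Fiat and Naor in the following form (see also [20]). Here $[N]=\{0,\ldots,N-1\}$ and $N\le n^{O(1)}$.

**Lemma 4 ([8]).** *Let $f:[N]\to[N]$ be computable in time $t$, and let $1\le K\le N^{1/10}$. In $\tilde O(Nt)$ time one can build a randomized data structure of $\tilde O(N/K)$ words with the following property. For each $y$ in the image of $f$, with constant probability over the preprocessing, it finds a preimage of $y$ in $\tilde O(tK^3)$ time.*

**Implicit Range Queries.** Consider a collection of *items* indexed by $[N]$. Each item has $O(1)$ *keys* from totally ordered sets, and $O(1)$ nonnegative integer weights of $O(\log n)$ bits. A key is described by $O(1)$ words; for instance, it may be a fragment of $T$. A *box* specifies an interval for each key.

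A *sum query* adds up a chosen weight over the items in a box. A *selection query* sorts the items of a box by a chosen key and repeats each item as many times as a chosen weight. It returns the entry with a given index in this list.

**Lemma 5.** *Suppose that in time $t$ we can compute the keys and weights of an item, compare two keys, or decide whether a key is below, inside, or above a query interval. Then for every $\sigma\ge2$, a data structure of $O(N/\sigma)$ words answers sum and selection queries in $t(\sigma\log n)^{O(1)}$ time. It can be built in $Nt(\sigma\log n)^{O(1)}$ time with high probability.*

*Proof.* Let $K=\lceil\sigma\log^c n\rceil$ for a constant $c$ chosen below. If $N\le K^{10}$, we store nothing and examine all items on each query. Assume $N>K^{10}$.

*Listing preimages.* Let $f$ map $[N]$ to strings of $O(\log n)$ bits. Extend it to $[2N]$ using one dummy value, and compose it with a universal hash function into $[2N]$. A given value of $f$ collides with no other value with probability at least $1/2$. Apply Lemma 4 to $O(\log n)$ independent such compositions, and check each answer by evaluating $f$. With high probability, this finds a preimage of every value that has one.

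Do this for each of the functions $x\mapsto(f(x),\lfloor x/2^i\rfloor)$. We can then test whether a dyadic interval meets $f^{-1}(y)$. A top-down search lists $f^{-1}(y)$ at the cost of $\tilde O(K^3(1+|f^{-1}(y)|))$ evaluations of $f$. The space is $\tilde O(N/K)$.

*Ranks.* For each key, sort the items, breaking ties by index, and store every $K$th one. This divides the items into buckets of size at most $K$. The map from an item to its bucket is computable by binary search, so we can list any bucket by inverting this map. We can therefore compute the rank of any item, and the item of any rank. Items become points of $[N]^{O(1)}$, and binary search turns a query box into a product of rank intervals.

*Sums.* A *cell* is a product of dyadic intervals. There are $\tilde O(1)$ shapes of cells. For each shape, we build the inversion structure for the map from an item to its cell of that shape. We also store the sums of the at most $N/K$ cells of that shape that contain more than $K$ items.

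A box is a disjoint union of $\tilde O(1)$ cells. For each of them, we either look up its sum or list its at most $K$ items. A selection query is a binary search on the rank in the chosen key, using sum queries.

The total space is $\tilde O(N/K)$, with a hidden exponent that does not depend on $c$. For large enough $c$ this is $O(N/\sigma)$. The inversions are nested only two deep, which gives the time bounds. ∎

**Obstacles to Applying Function Inversion to Suffix Arrays.** Lemma 5 needs to compute each item quickly. Our items will be selected positions of the text, and equal substrings must select the same relative position.

Such positions are usually obtained by parsing the text in rounds, with each scale depending on several results from the scale below. Recomputing them causes branching at each of $\Theta(\log n)$ scales. Storing them costs the logarithmic factor we want to remove. We need a rule that works at one scale without consulting the others.

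### 3.2 Anchors Without Storage

Fix a length $\ell\le n$. If $\ell\ge9$, let $d=\lfloor\ell/9\rfloor$, and call a window of length $\ell$ *periodic* if it has a period at most $d$. If $\ell<9$, let $d=1$ and call no window periodic.

**Lemma 6.** *Each nonperiodic window $X$ of length $\ell$ can be assigned an offset $a(X)\in[0,\ell]$ that depends only on the string $X$, so that the following hold.*

1. *Given an occurrence of $X$, we can compute $a(X)$ with $\tilde O(1)$ basic queries.*
2. *Given an interval $I\subseteq[0,n)$ of at most $d$ positions, we can compute a set $C(I)$ of $O(\log n)$ positions with $\tilde O(1)$ basic queries. Whenever a nonperiodic $X$ occurs at $j\in I$, its anchor $j+a(X)$ lies in $C(I)$.*

Here and below, the time spent outside the basic queries is also $\tilde O(1)$. Before proving Lemma 6 we give two tools.

**Lemma 7.** *With $\tilde O(1)$ basic queries we can decide whether $F=T[i..i+3d)$ has a period at most $d$. If it does, we also obtain its shortest period and the first occurrence of its root.*

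*Proof.* Let $o$ be the leftmost start in $[i,i+d)$ of a largest window of length $d$. Let $o'$ be the leftmost start of a largest such window in $(o,o+d]$. All these windows lie in $F$.

Suppose $F$ has shortest period $p\le d$. Then each of these windows is determined by its first $p$ letters, and the largest ones are those that begin with the root. Hence $o$ is the first occurrence of the root, and $o'-o=p$. It therefore suffices to test whether $o'-o$ is a period of $F$. ∎

**Lemma 8.** *Let $(f_h)$ be a sequence for which we can find the maximum over any interval of at most $d$ indices. Let $s_i=\max(f_i,\ldots,f_{i+d-1})$. Using $O(\log n)$ maximum queries and comparisons, we can split any interval of $O(d)$ indices into $O(1)$ intervals on which $s$ is monotone. The same holds with minima in place of maxima.*

*Proof.* It suffices to consider at most $d$ consecutive indices, ending at $h$. For each such index $i$ we have $s_i=\max(A_i,B_i)$, where
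$$A_i=\max(f_i,\ldots,f_h),\qquad B_i=\max(f_h,\ldots,f_{i+d-1}).$$
The sequence $A$ is nonincreasing and $B$ is nondecreasing. Binary search finds the first $i$, if any, with $B_i\ge A_i$. Before that index $s=A$, and from it onward $s=B$. ∎

Call $i$ a *$\theta$-crossing* of $s$ if exactly one of $s_i,s_{i+1}$ is at least $\theta$. By Lemma 8, an interval of $O(d)$ indices contains $O(1)$ $\theta$-crossings, and binary search finds them. The endpoints of the monotone pieces give both the minimum and the maximum of $s$ on the interval.

*Proof of Lemma 6.* For $\ell<9$, take $a(X)=0$ and $C(I)=I$. Assume $\ell\ge9$.

*Three sequences.* Write letters and integers in fixed-width binary, most significant bit first. Let $\operatorname{lcp}$ denote the length, in bits, of a longest common prefix. Define
$$\begin{aligned}
x_i&=\max\{T[h..h+5d):i\le h<i+d\},\\
y_i&=\operatorname{lcp}(x_i,x_{i+1},\ldots,x_{i+d}),\\
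u_i&=\operatorname{lcp}(y_i,y_{i+1},\ldots,y_{i+d}).
\end{aligned}$$
Each $y_i$ has $O(\log n)$ bits, so $u$ takes only $O(\log n)$ values.

Lemma 8 applies to $x$, using MaxSuffix. Next, $y_i$ is the minimum of $\operatorname{lcp}(x_h,x_{h+1})$ over $h\in[i,i+d)$. The minimum of these numbers over any range $h\in[h_1,h_2]$ is the lcp of the smallest and the largest of $x_{h_1},\ldots,x_{h_2+1}$. We can compute those two strings, so Lemma 8 applies to $y$. The same argument, with $y$ in place of $x$, shows that it applies to $u$.

Thus, with $\tilde O(1)$ basic queries, we can evaluate any of the three sequences. At the same cost we can split it into $O(1)$ monotone pieces on an interval of $O(d)$ indices.

*The anchor.* Let $s$ be a bit string with more than $v$ bits. Let $\theta(s,v)$ be the string of the same length that consists of the first $v$ bits of $s$, then a one, then zeros.

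Let the nonperiodic window $X$ occur at $j$, and let $J=[j,j+d]$. We use the first of the following cases that applies.

1. If $u$ is not constant on $J$, the anchor is the first $i\in[j,j+d)$ with $u_i\ne u_{i+1}$.
2. If $y$ is not constant on $J$, the anchor is the first $\theta(y_j,u_j)$-crossing of $y$ in $[j,j+d)$. It exists because the values of $y$ on $J$ agree in their first $u_j$ bits, but not all of them agree in the next bit.
3. If $x$ is not constant on $J$, the anchor is the first $\theta(x_j,y_j)$-crossing of $x$ in $[j,j+d)$. It exists for the same reason.
4. Otherwise $x$ has a constant value $Y$ on $J$. Then $Y$ occurs at some $o\in[j,j+d)$. Since $x_{o+1}=Y$, it occurs again in $(o,o+d]$. So $Y$ has a period at most $d$, and so does its fragment $G=T[j+d..j+5d)$. Extend $G$ within $X$, in both directions, for as long as its shortest period continues. As $X$ is nonperiodic, a letter of $X$ blocks the extension on at least one side. The anchor is the blocking position on the right if there is one, and the blocking position on the left otherwise.

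All values used here are determined by $T[j..j+9d)$, which lies in $X$, or by $X$ itself. So the offset $a(X)$ of the anchor depends only on $X$.

*The candidates.* Let $q=\max I$ and $H=[\min I,q+d]$. For every $j\in I$ we have $q\in J\subseteq H$. We put the following positions into $C(I)$.

- For case 1, we take all positions in $H$ at which $u$ changes. There are $O(\log n)$ of them, since $u$ has $O(1)$ monotone pieces and $O(\log n)$ values.
- In case 2, $u$ is constant on $J$. Hence $u_j=u_q$ and $\theta(y_j,u_j)=\theta(y_q,u_q)$. This threshold does not depend on $j$. If it is defined, we take its $O(1)$ crossings in $H$.
- In case 3, $y$ is constant on $J$, so $\theta(x_j,y_j)=\theta(x_q,y_q)$. If this threshold is defined, we take its $O(1)$ crossings in $H$.
- In case 4, the fragment $F=T[q+d..q+4d)$ lies in $G$, and by (P1) it has the same shortest period. We apply Lemma 7 to $F$. If it has a period at most $d$, we extend it with its shortest period by up to $\ell$ letters in each direction, and take the at most two blocking positions.

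Each step uses $\tilde O(1)$ basic queries. The same procedures with $I=\{j\}$ identify the case and compute $a(X)$. ∎

### 3.3 Applying Function Inversion to Suffix Arrays

We now work under the assumptions of Theorem 1. A *level* is a pair $(\ell,L)$ of consecutive terms of the sequence $0,\tau,\tau^2,\ldots,\tau^{\lceil\log_\tau n\rceil}$. Fix a level, and let $d$ be as in Section 3.2.

Cut each interval of the $L$-cover into $O(\tau)$ *pieces* of at most $d$ positions. Each piece inherits the weight of its interval.

Let $X$ be a window of length $\ell$, given by an occurrence in $[0,n)$. A *representative* of $X$ is a pair $(I,j)$, where $I$ is a piece, $j\in I$, and $X$ occurs at $j$. Sort the representatives by $T[j..]$, and repeat each one $w(I)$ times. Let $\mathrm{Refine}(X,k)$ be the position $j$ in entry $k$ of this list.

By Definition 1, the length-$L$ window at $\mathrm{Refine}(X,k)$ is entry $k$ of the sorted multiset of all length-$L$ windows that start in $[0,n)$ and begin with $X$.

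**Lemma 9.** *A data structure of $O(m/\log n)$ words computes $\mathrm{Refine}$ in $t(\tau\log n)^{O(1)}$ time.*

*Proof.* We define two collections of $O(m\tau\log n)$ items, and apply Lemma 5 to each with $\sigma=\tau\log^2n$. Unused item indices receive weight zero. Lemma 7 and one more comparison tell us whether $X$ is periodic.

*Nonperiodic windows.* There is one item $(I,c)$ of weight $w(I)$ for each piece $I$ and each $c\in C(I)$. Its keys are
$$c-\min I,\qquad c-\max I,\qquad\text{the reversal of }T[0..c),\qquad T[c..].$$
By Lemma 6, we can compute an item from its index in $\tilde O(t)$ time.

Given $X$, let $a=a(X)$. Consider the items that satisfy the following conditions.

- $c-\max I\le a\le c-\min I$.
- $T[0..c)$ ends with $X[0..a)$.
- $T[c..]$, with its padding, begins with $X[a..\ell)$.

These conditions define a box. They say exactly that $(I,c-a)$ is a representative of $X$. By Lemma 6, every representative arises from exactly one item.

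Within the box we have $T[c-a..]=X[0..a)\,T[c..]$, so the last key sorts the representatives correctly. One selection query computes $\mathrm{Refine}(X,k)$.

*Periodic windows.* There is one item for each piece $I$. Let $q=\max I$, and apply Lemma 7 to $F=T[q..q+3d)$. If $F$ has no period at most $d$, the item has weight zero.

Otherwise, let $p$ be the shortest period of $F$, and let $o$ be the position of the first occurrence of its root in $F$. Let $T[s..e)$ be the maximal extension of $F$ with period $p$. It is finite because $T[q]\ne0$. The *type* of the piece is *low* if $T[e]<T[e-p]$, and *high* otherwise. Put
$$\psi=(e-o)\bmod p,\qquad v_0=e-\max I,\qquad v_1=e-\max(s,\min I)+1.$$
For $i\in\{0,1\}$, write $v_i-\psi=\alpha_ip+\rho_i$ with $0\le\rho_i<p$.

The keys of the item are the root of $F$, the type, $\psi$, $v_0$, $v_1$, $\rho_0$, $\rho_1$, and $T[e..]$. Its weights are $w(I)$, $w(I)\alpha_0$, and $w(I)\alpha_1$.

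Now let $X$ be periodic. Let $R$ be its root, let $p=|R|$, and let $\varphi\in[0,p)$ be the offset of the first occurrence of $R$ in $X$. Any occurrence of $X$ at $j\in I$ contains $F$. So by (P1), $X$ occurs at $j\in I$ if and only if the piece has root $R$ and
$$j\ge s,\qquad j+\ell\le e,\qquad j+\varphi\equiv o\pmod p.$$
Call $D=e-j$ the *reach* of the representative. In a piece with root $R$, the representatives therefore correspond to the integers
$$D\ge\ell\quad\text{with}\quad v_0\le D<v_1\quad\text{and}\quad D\equiv\psi+\varphi\pmod p.\tag{1}$$

The suffix at $j$ follows the periodic continuation of $X$ for exactly $D$ letters. Its next letter is smaller for a low piece and larger for a high piece. Hence the sorted list starts with the low representatives in order of increasing reach, and ends with the high ones in order of decreasing reach. Representatives of equal type and reach are ordered by $T[e..]$.

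We next compute the total weight of the representatives of one type with reach at least $E$, for any $E\ge\ell$. Write $E-\varphi=\alpha p+\rho$ with $0\le\rho<p$. By (1), a piece of that type with root $R$ contributes $w(I)(h_1-h_0)$, where $h_i$ counts the integers in $[E,v_i)$ congruent to $\psi+\varphi$.

If $v_i\le E$, then $h_i=0$. Otherwise,
$$h_i=\left\lceil\frac{v_i-\psi-\varphi}{p}\right\rceil-\left\lceil\frac{E-\psi-\varphi}{p}\right\rceil=\alpha_i+\mathbf 1[\rho_i>\varphi]-\alpha-\mathbf 1[\psi<\rho].$$
Multiply any of these four terms by $w(I)$, and sum over the pieces with root $R$, the given type, and $v_i>E$. The result is obtained from one sum query. So eight sum queries give the total weight.

Binary search on $E$ now determines the type and the reach $D$ of entry $k$. It also gives the index of that entry among the entries with this type and reach. By (1), the pieces with such a representative form a box: they have root $R$, the given type, $v_0\le D<v_1$, and $\psi=(D-\varphi)\bmod p$. Each of them has exactly one such representative. A selection query on the key $T[e..]$ finds the right piece, and we return $e-D$. ∎

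*Proof of Theorem 1.* We build the structure of Lemma 9 for each of the $O(\log n)$ levels. This takes $O(m)$ words, and Lemma 5 gives the preprocessing time.

To answer an SA query, we go through the levels in order. We maintain the length-$\ell$ prefix $X$ of the wanted (padded) suffix, and the rank $k$ of that suffix among the suffixes that begin with $X$. Initially $X$ is empty.

At level $(\ell,L)$, let $j=\mathrm{Refine}(X,k)$. Then $X'=T[j..j+L)$ is the length-$L$ prefix of the wanted suffix. By binary search, find the least $k_0\le k$ for which the window at $\mathrm{Refine}(X,k_0)$ equals $X'$. Continue with $X'$ and $k-k_0$.

At the last level we have $L\ge n$. Windows of this length that start in $[0,n)$ are all different, since they have different numbers of nonzero letters. So the last $j$ is the answer.

An ISA query is a binary search that uses SA queries and suffix comparisons. ∎

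**Discussion.** With Theorem 1, binary search finds the suffix array interval of any fragment of $T$. This gives the number of occurrences of the fragment, and any one of them on request. A suffix tree node can be represented by its interval. String depth, parent, child, suffix link, and lowest common ancestor then each take $\tilde O(1)$ SA queries and basic queries. So Theorem 2 also gives a suffix tree in $O(g)$ words with polylogarithmic time per operation.

## 4 Linear-Space Suffix Arrays for Grammars

In this section we show that every run-length grammar meets the assumptions of Theorem 1 in $O(g)$ words. We begin by balancing the grammar.

**Lemma 10 ([22], extending [11]).** *A run-length grammar of size $g$ for $T$ can be transformed in linear time into one of size $O(g)$ whose parse tree has height $O(\log n)$.*

For each nonterminal $A$ we store $|A|$ and the fingerprint of $\exp(A)$. We also store the number $\mathrm{occ}(A)$ of parse tree nodes labeled $A$, and the starting position $\pi_A$ of one such node. All of these can be computed in $\tilde O(g)$ time.

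A descent of the parse tree answers Access and evaluates $\Phi$ in $\tilde O(1)$ time. At a rule $A\to B^k$, the fingerprint of several copies of $\exp(B)$ is computed by repeated doubling. It remains to handle MaxSuffix and the covers.

### 4.1 Finding the Largest Suffix

We want to descend the parse tree toward the largest suffix. At a rule $A\to BC$, the correct child depends on the text that follows the node, and this text differs between occurrences of $A$. The next lemma shows that one fixed comparison always decides.

**Lemma 11.** *Let $A\to BC$ be a rule, and let $U=\exp(A)$. There are offsets $p_A<|B|\le p'_A<|A|$ with the following property. For every finite string $Z$, the largest of the strings $U[p..]Z$ with $0\le p<|A|$ has $p<|B|$ if and only if $U[p_A..]Z>U[p'_A..]Z$. These offsets can be computed for all rules in $\tilde O(g)$ time.*

*Proof.* For $p<p'$, let
$$\mathcal D(p,p')=\{Z:U[p..]Z>U[p'..]Z\}.$$
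We claim that this set is closed downward in lexicographic order.

If $U[p'..]$ is not a prefix of $U[p..]$, the comparison does not depend on $Z$, so the set is empty or contains every string. Otherwise $U[p..]=U[p'..]Y$ for a nonempty $Y$, and the condition is $YZ>Z$. If $Z$ agrees with $Y^\infty$ in exactly its first $i$ letters, then $YZ$ agrees with $Y^\infty$ in its first $|Y|+i$ letters. Hence $YZ>Z$ if and only if $Z<Y^\infty$. This proves the claim.

The largest string has $p<|B|$ exactly when $Z$ belongs to
$$\bigcup_{p<|B|}\ \bigcap_{p'\ge|B|}\mathcal D(p,p').\tag{2}$$
Downward closed subsets of a total order are nested. So (2) equals one of the sets $\mathcal D(p,p')$, and we take that pair.

For the construction, we compute for each nonterminal a set of $O(\log n)$ *contenders*. This is a set of offsets that contains the maximizing offset for every $Z$. It is a version of the significant suffixes of [14, 18].

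We work bottom-up, starting with the single offset of each rule $A\to a$. For $A\to BC$, we begin with the contenders of both children. For $A\to B^k$, we begin with those of the first and last copies, which suffices by (P4). We then prune the set in two ways.

- If two of the suffixes of $\exp(A)$ under consideration have a mismatch, we discard the smaller. Afterward, each remaining suffix is a prefix of all the longer ones.
- If three remaining suffixes satisfy $|V_3|<|V_2|<|V_1|\le2|V_3|$, we discard $V_2$.

To justify the second step, note that $|V_1|-|V_2|$ and $|V_1|-|V_3|$ are periods of $V_1$, and both are at most $|V_1|/2$. So their gcd is a period. If $P$ is the prefix of that length, then $V_2=P^iV_3$ and $V_1=P^{i'}V_3$ with $0<i<i'$. By (P4), $V_2Z$ is never the largest.

After pruning, the lengths halve every two steps, so $O(\log n)$ contenders remain.

In (2) it suffices to let $p$ and $p'$ range over the contenders of the two children. Two sets $\{Z<Y^\infty\}$ and $\{Z<Y'^\infty\}$ are compared by comparing $YY'$ with $Y'Y$. All these comparisons use only Access and Equal, so each rule takes $\tilde O(1)$ time. ∎

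**Lemma 12.** *With $O(g)$ words, MaxSuffix takes $\tilde O(1)$ time.*

*Proof.* We store the offsets of Lemma 11. The query interval splits into $O(\log n)$ parts. Each part is a parse tree node, or a sequence of consecutive children of a node with a rule $A\to B^k$. We find the largest suffix starting in each part and compare the results.

For a sequence of copies of $B$, let $Z$ be the suffix of $T$ that follows the last copy. By (P4), applied at each offset within $B$, the largest suffix starts in the first copy if $\exp(B)Z>Z$. Otherwise it starts in the last copy.

For a node with a rule $A\to BC$, we compare the suffixes of $T$ at offsets $p_A$ and $p'_A$ from the start of the node. By Lemma 11, the result identifies the correct child.

In both cases, one comparison reduces the problem to a single child. We reach a leaf after $O(\log n)$ comparisons. ∎

### 4.2 Covers

We charge each window to the lowest node that contains it, as is usual when counting substrings in a grammar [12]. The resulting weights can be computed for every $L$ from the same stored counts.

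**Lemma 13.** *For every $L\ge2$ there is an $L$-cover of size $O(g)$, each member of which can be computed in $O(1)$ time from the stored values.*

*Proof.* The windows that start in $[0,n)$ and reach the padding form one interval of fewer than $L$ positions. We give it weight $1$. Every other window has a unique lowest parse tree node that contains it, and this node is not a leaf.

For a rule $A\to BC$, let $\mu=\pi_A+|B|$. The windows charged to the node at $\pi_A$ start in
$$\big[\max(\pi_A,\ \mu-L+1),\ \min(\mu-1,\ \pi_A+|A|-L)\big].$$
We include this interval, which may be empty, with weight $\mathrm{occ}(A)$.

For a rule $A\to B^k$, consider windows that start at offset $q\in[0,|B|)$ within a copy of $B$. Such a window leaves its copy exactly when $q+L>|B|$, which holds for fewer than $L$ values of $q$. The number of copies for which it stays inside the node is
$$\max\left(0,\ k+1-\left\lceil\frac{q+L}{|B|}\right\rceil\right).$$
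All these windows equal the window at $\pi_A+q$. The displayed number is monotone in $q$ and takes at most two values. So two intervals suffice, each weighted by $\mathrm{occ}(A)$ times that number. ∎

*Proof of Theorem 2.* The balanced grammar and the stored values take $O(g)$ words and are built in $\tilde O(g)$ time. By Lemmas 12 and 13, Theorem 1 applies with $\tau=2$, $m=O(g)$, and $t=\tilde O(1)$. ∎

## 5 Suffix Arrays for Macro Schemes

We now verify the assumptions of Theorem 1 for a macro scheme with $b$ phrases. We may store $O(b)$ words for each power of $\tau$.

Call the first position of each phrase a *mark*. A fragment of the unpadded text that contains no mark lies inside a copied phrase, so it can be moved to the source of that phrase. Repeating this eventually gives an occurrence that contains a mark. We call this occurrence the *home* of the fragment. A fragment that contains a mark is its own home.

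A fragment is *$L$-close* if it lies in $[c-L,c+L]$ for some mark $c$. A *pointer* is a stored pair of equal fragments. Following it translates any subfragment of the first into the second.

### 5.1 Moving Fragments Toward Marks

As in block trees [2], we move a fragment closer to a mark one scale at a time. A block tree of arity $\tau$ would store $\Theta(b\tau)$ pointers per scale. We keep a $1/\tau$ fraction of them and walk until we reach one, much as in Hellman's chains [13].

**Lemma 14.** *With $O(b\log_\tau n)$ words, any fragment $U$ of $T$ whose length $\ell$ is a power of $\tau$ can be moved to a $2\ell$-close occurrence in $\tilde O(\tau)$ time. The procedure makes $\tilde O(\tau)$ moves, each of which follows one pointer a known number of times.*

*Proof.* Let $L=2\tau\ell$. We first make $U$ $L$-close. If $\tau\ell>n$, it already is. Otherwise we extend it to length $\tau\ell$ and move the longer fragment recursively. It remains to go from $L$-close to $2\ell$-close using $O(b)$ words. We store three kinds of pointers.

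*Arms.* Take any maximal fragment without a mark. Its prefix and its suffix of length $L$ are called *arms*; if the fragment is shorter than $L$, it is an arm itself. Every $L$-close fragment without a mark lies in an arm. Each arm stores a pointer to its home, which is $L$-close.

*Exposed runs.* A *run* is a fragment of length at least $\ell$ whose shortest period $p$ is less than $\ell/3$, and which cannot be extended in $T$ with that period. By (P2), distinct runs overlap in fewer than $2\ell/3$ positions. So no run contains another, and each position lies in $O(1)$ runs.

A run is *exposed* if it contains the first or last position of an arm. There are $O(b)$ exposed runs. Each one stores the pointer that shifts left by $p$ inside the run. It also stores a pointer from its first $2\ell$ letters (or all of it, if it is shorter) to their home.

*Sampled blocks.* Divide the positions into blocks of size $\lceil\ell/3\rceil$. Only $O(b\tau)$ blocks contain the start of an $L$-close fragment. Sample each of these independently with probability $1/\tau$. For a sampled block, the length-$\ell$ fragments starting in it have a union of length at most $2\ell$. We store a pointer from this union to its home.

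*The walk.* We repeatedly apply the first of the following rules that fits. Each test is a binary search.

1. If $U$ contains a mark, we stop.
2. If $U$ lies in an exposed run, we shift it until it starts in the first $p$ positions of the run. We then follow the pointer to the home and stop.
3. If $U$ starts in a sampled block, we follow the block's pointer and stop.
4. Otherwise we follow the pointer of the leftmost arm that contains $U$.

Rule 4 keeps $U$ $L$-close, and $U$ is $2\ell$-close when we stop.

*Length of the walk.* Omit rule 3, and let $j_0,j_1,\ldots$ be the starts of $U$ at which rule 4 is used. They are distinct, because each step follows at least one source and the scheme is acyclic. We claim that they lie in distinct blocks.

Suppose $|j_s-j_{s'}|<\ell/3$ for some $s<s'$. Then $U$ has a period less than $\ell/3$, so its occurrence at each $j_i$ lies in a unique run $R_i$. This run is not exposed. Hence $R_i$ and both of its neighboring letters lie in the arm used at step $i$. It follows that $R_{i+1}$ is a translate of $R_i$, with $U$ at the same offset.

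The runs $R_s$ and $R_{s'}$ overlap in more than $2\ell/3$ positions, so they are the same run. Then $j_s=j_{s'}$, a contradiction.

By the claim, a given walk avoids the sample for $3\tau\ln n$ steps with probability at most $n^{-3}$. There are at most $n$ walks, and the expected size of the sample is $O(b)$. So some sample of size $O(b)$ makes every walk short, and we fix such a sample. ∎

### 5.2 Basic Queries and Covers

**Lemma 15.** *With $O(b\log_\tau n)$ words, the basic queries take $\tilde O(\tau)$ time.*

*Proof.* We store $T[x]$ and $\Phi(x)$ for all $x$ within distance $2$ of a mark, and we store $\Phi(n)$. Lemma 14 with $\ell=1$ then answers Access.

Suppose a pointer moves a fragment from position $a$ to position $a-s$. For every $x$ in the fragment,
$$\Phi(x)=\Phi(a)+\xi^s\big(\Phi(x-s)-\Phi(a-s)\big).$$
We store this affine map with the pointer, and evaluate repeated applications by doubling. Composing the maps along the walk gives $\Phi(x)$, and hence Equal.

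For MaxSuffix, consider each power $\ell$ of $\tau$ with $5\le\ell\le n$, and let $d=\lfloor\ell/5\rfloor$. Divide the positions into *groups* of $d$. Only $O(b)$ groups come within distance $2\ell$ of a mark. For each of them, we store the first and last start in the group of its largest window of length $2d$.

A *probe at $x$* moves $U=T[x-d..x-d+\ell)$ to a $2\ell$-close occurrence. The image of $[x,x+d)$ meets at most two groups, and all length-$2d$ windows starting in these groups lie in the image of $U$. Translating back gives at most two intervals inside $U$ that cover $[x,x+d)$. In each interval we know the first and last start of the largest window.

By (P3) and (P4), the suffixes at the occurrences of this window form a monotone sequence. So the largest suffix starting in the interval is at one of the two known positions. A probe therefore returns at most four positions in $U$. One of them starts a suffix that is at least as large as every suffix starting in $[x,x+d)$.

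Given a query interval $I$, classify its positions by their distance to the nearer end of $I$. We take the $O(\tau)$ positions at distance less than $5\tau$ as candidates directly. For each power $\ell\ge5$, the positions with distance in $[\ell,\tau\ell)$ are covered by $O(\tau)$ probes at such positions. These probes have $U\subseteq I$. We compare all the candidates. Altogether we make $\tilde O(\tau)$ probes and comparisons.

Each probe or comparison costs $\tilde O(\tau)$, so this procedure takes $\tilde O(\tau^2)$ time. To obtain the stated bound, we build the whole structure of this lemma with parameter $\lceil\sqrt\tau\rceil$ in place of $\tau$. This changes the space by only a constant factor. ∎

The covers come from the graph of overlapping substrings, known as the Rauzy or de Bruijn graph of the text.

**Lemma 16.** *For every $L\ge1$ there is an $L$-cover of size $O(b)$.*

*Proof.* Let $V_k$ be the set of distinct length-$k$ windows of the padded text. Every fragment of $T$ has a home, and at most $k$ distinct windows reach the padding. So $|V_k|\le(b+1)k$. By averaging, some $k\in[L,2L)$ has
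$$\Delta:=|V_{k+1}|-|V_k|\le2(b+1).$$

Consider the graph with vertex set $V_k$, in which each string of $V_{k+1}$ is an edge from its prefix to its suffix. The windows at positions $0,1,2,\ldots$ form a walk that visits every vertex and ends at $0^k$. Every vertex has an outgoing edge, and every vertex other than the first has an incoming edge.

Call a vertex *special* if it is the first vertex, or it is $0^k$, or its in-degree or out-degree differs from $1$. There are only $\Delta$ more edges than vertices. So there are $O(b)$ special vertices, and they have $O(b)$ outgoing edges in total. The remaining vertices therefore form $O(b)$ disjoint paths.

Whenever the walk enters one of these paths, it traverses the whole path. Hence all vertices of a path have the same number of occurrences. For each path, take the interval of positions of one traversal, weighted by this number. For each special vertex other than $0^k$, take one occurrence, weighted by its number of occurrences.

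These intervals describe the multiset of length-$k$ windows starting in $[0,n)$, and so also the multiset of length-$L$ windows. Their total length is at most $|V_k|=O(bL)$. Cutting them into intervals of at most $L$ positions leaves $O(b)$ intervals. ∎

*Proof of Theorem 3.* We store the structure of Lemma 15, and we store the cover of Lemma 16 for each required power of $\tau$. This takes $O(b\log_\tau n)$ words. Theorem 1 then applies with $m=O(b)$ and $t=\tilde O(\tau)$. For the last statement, use the LZ77 parse and set $\tau=\lceil n^{\varepsilon/c}\rceil$ for a sufficiently large constant $c$. ∎

## References

1. B. Aronov, J. Cardinal, J. Dallant, and J. Iacono. A general technique for searching in implicit sets via function inversion. SOSA 2024. arXiv:2311.12471.
2. D. Belazzougui et al. Block trees. *J. Comput. Syst. Sci.*, 2021.
3. J. Bibbens, L. Borevitz, and S. McCauley. Space-efficient text indexing with mismatches using function inversion. arXiv:2604.01307, 2026.
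4. P. Bille, I. L. Gørtz, M. Lewenstein, S. P. Pissis, E. Rotenberg, and T. A. Steiner. Gapped string indexing in subquadratic space and sublinear query time. STACS 2024.
5. P. Bille, G. M. Landau, R. Raman, K. Sadakane, S. R. Satti, and O. Weimann. Random access to grammar-compressed strings and trees. *SIAM J. Comput.*, 2015.
6. I. Boneh and P. Gawrychowski. Random access to LZ-End: faster and deterministic. arXiv:2607.14923, 2026.
7. R. Cole and U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. *Information and Control*, 1986.
8. A. Fiat and M. Naor. Rigorous time/space trade-offs for inverting functions. *SIAM J. Comput.* 29(3), 2000.
9. N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. *Proc. Amer. Math. Soc.*, 1965.
10. T. Gagie, G. Navarro, and N. Prezza. Fully functional suffix trees and optimal text searching in BWT-runs bounded space. *J. ACM*, 2020.
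11. M. Ganardi, A. Jeż, and M. Lohrey. Balancing straight-line programs. *J. ACM*, 2021.
12. K. Goto, H. Bannai, S. Inenaga, and M. Takeda. Fast q-gram mining on SLP compressed strings. *J. Discrete Algorithms*, 2013.
13. M. Hellman. A cryptanalytic time-memory trade-off. *IEEE Trans. Inf. Theory*, 1980.
14. T. I, Y. Nakashima, S. Inenaga, H. Bannai, and M. Takeda. Faster Lyndon factorization algorithms for SLP and LZ78 compressed text. *Theoret. Comput. Sci.*, 2016.
15. R. M. Karp and M. O. Rabin. Efficient randomized pattern-matching algorithms. *IBM J. Res. Dev.*, 1987.
16. D. Kempa and T. Kociumaka. Dynamic suffix array with polylogarithmic queries and updates. STOC 2022.
17. D. Kempa and T. Kociumaka. Collapsing the hierarchy of compressed data structures: suffix arrays in optimal compressed space. FOCS 2023. arXiv:2308.03635.
18. T. Kociumaka. Minimal suffix and rotation of a substring in optimal time. CPM 2016.
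19. T. Kociumaka and J. Radoszewski. Space-efficient k-mismatch text indexes. SODA 2026.
20. S. McCauley. Improved space-efficient approximate nearest neighbor search using function inversion. arXiv:2407.02468, 2024.
21. G. Navarro. Indexing highly repetitive string collections. *ACM Comput. Surv.*, 2021. arXiv:2004.02781.
22. G. Navarro, F. Olivares, and C. Urbina. Balancing run-length straight-line programs. SPIRE 2022.
23. M. Roberts, W. Hayes, B. R. Hunt, S. M. Mount, and J. A. Yorke. Reducing storage requirements for biological sequence comparison. *Bioinformatics*, 2004.
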